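\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\addtocounter{paraga}{1}%
\noindent{\bf\arabic{paraga}.}\ }

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{\textbf{Generic Nekhoroshev theory without normal forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bounemoura and Niederman on the
exponential stability of Simultaneous Diophantine Morse Hamiltonians, under the
same hypotheses and with slightly better exponents. No change of coordinates is
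made. Near a periodic frequency, an almost conserved quantity is written down as
a finite combination of action integrals; Dirichlet's theorem is then applied on
$n$ nested intervals of time. We also show that a consequence stated by these
authors, stability after the addition of almost any linear form, is false. We
prove it, with the same exponents, for polynomials of degree at most $n$, and no
smaller degree will do.
\end{abstract}

\section{Introduction}

\paraga Consider an analytic Hamiltonian
\[ H(\theta,I)=h(I)+f(\theta,I), \quad |f|<\varepsilon, \quad
(\theta,I)\in\T^n\times\R^n. \]
The actions $I$ are first integrals when $f=0$, and one asks how long they stay
almost constant when $\varepsilon$ is small. The function $h$ is called
\emph{exponentially stable}, with exponents $a$ and $b$, if for small
$\varepsilon$ and for every such $f$ all solutions satisfy
\[ |I(t)-I(0)|\leq c_1\varepsilon^b, \quad |t|\leq c_2\exp(c_3\varepsilon^{-a}), \]
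with positive constants $c_1,c_2,c_3$ independent of $f$ and $\varepsilon$.
Nekhoroshev (\cite{Nek77}) proved that steep functions have this property.
Niederman (\cite{Nie07}) showed that it is enough to require a quantitative form
of steepness along rational subspaces.

\paraga There are two classical lines of proof. The first one constructs
resonant normal forms and covers the action space by resonant blocks
(\cite{Nek77}, \cite{GCB16}; see \cite{BL20} for a simplified version, written
for $h=\frac12\sum I_j^2$ and polynomial times). The second one, due to Lochak
(\cite{Loc92}) for convex $h$, uses only periodic frequencies and Dirichlet's
theorem. For maps, and still under convexity, Gelfreich and Vieiro
(\cite{GV24}) replaced the normal form in Lochak's proof by an interpolation of
iterates.

Building on \cite{Nie04} and \cite{Nie07}, Bounemoura and Niederman
(\cite{BN12}) carried Lochak's method over to the class of Simultaneous
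Diophantine Morse (SDM) functions, which need not be convex. They compose up to
$n$ periodic normal forms on nested complex domains. Each of these is obtained
by an iteration which has to preserve the symmetries gained before, and the
solution is followed through all the resulting systems of coordinates. The later
versions of the method (\cite{Bou11}, \cite{BFN15}) also compose periodic
averagings.

\paraga Our purpose is to prove the main result of \cite{BN12}, which is
Theorem~2.4 there and Theorem~\ref{main} below, without this apparatus. The
proof rests on two observations.

First, let $p/q$ be a rational vector. As long as the frequency $\nabla h(I(t))$
is close to $p/q$, the number $p\cdot I(t)$ is almost constant, for an
exponentially long time. This follows from a closed formula for an adiabatic
invariant, which is estimated by the Schwarz lemma.

Second, this statement holds in the original coordinates, with an error smaller
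than all the other scales of the problem. It can therefore be used for several
vectors $p$ independently of each other. If a solution drifts, we find shorter
and shorter arcs of it on which one, two, and finally $n$ independent forms
$p\cdot I$ are almost constant. The end points of the last arc are then too far
apart.

\paraga It is also stated in \cite[Theorem~1.2]{BN12} that, for any analytic
$h$, the function $h(I)-\xi\cdot I$ is exponentially stable for almost every
$\xi\in\R^n$. We do not prove this statement, because it is false. Indeed, the
Hamiltonian
\begin{equation}\label{counter}
I_1I_2-\xi\cdot I+\eta\sin(2\pi\theta_1),
\end{equation}
a variant of Nekhoroshev's classical example, has for \emph{every} $\xi$ a
solution with
\[ \theta_1(t)=0, \quad I_2(t)=\xi_1, \quad I_1(t)=-2\pi\eta t. \]
For all small $\xi$ this solution starts near $I=0$, and it drifts by a distance
of order one in a time of order $\eta^{-1}$. The error lies in the claim that SDM
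functions are generic, and does not affect their stability. The statement
becomes true, with its original exponents, when linear forms are replaced by
polynomials of degree at most $n$.

\begin{theorem}\label{generic}
Let $n\geq2$, and let $h$ be real-analytic near a closed ball of $\R^n$. For
Lebesgue almost every polynomial $P$ of degree at most $n$, the function $h+P$
is exponentially stable on this ball, with $a=b=3^{-1}(2n)^{-3n}$. For
polynomials of degree at most $n-1$ this fails in general, whatever the
exponents.
\end{theorem}

\section{Statement of results}

\subsection{Set-up and results}

\paraga We keep the setting of \cite{BN12}. We write $|\cdot|$, $|\cdot|_1$ and
$\|\cdot\|$ for the supremum, $\ell^1$ and Euclidean norms. Distances and
diameters are Euclidean. Let $n\geq 2$, $\T^n=\R^n/\Z^n$,
$B=B_R=\{I\in\R^n : |I|<R\}$, and
\[ \mathcal D_{r,s}=\Big\{(\theta,I)\in(\C^n/\Z^n)\times\C^n :
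|\mathrm{Im}\,\theta|<s,\ \inf_{I'\in B}|I-I'|<r\Big\}. \]
We consider
\begin{equation}\label{Ham}\tag{$\ast$}
H(\theta,I)=h(I)+f(\theta,I), \qquad \sup_{\mathcal D_{r,s}}|f|<\varepsilon,
\end{equation}
where $h$ and $f$ are bounded and holomorphic on $\mathcal D_{r,s}$, and real at
real points. On $\mathcal D_{r/2,s/2}$, Cauchy's inequalities bound the first
derivatives of $f$ by a constant times $\varepsilon$, and the derivatives of $h$
of orders one to three by some $M\geq1$, which we fix.

\paraga For $L\geq1$, let $\mathcal G^L$ be the set of non-zero subspaces
$\Lambda\subseteq\R^n$ such that $\Lambda^\perp$ is spanned by vectors
$p\in\Z^n$ with $|p|_1\leq L$. In particular $\R^n\in\mathcal G^L$. The
orthogonal projections onto $\Lambda$ and $\Lambda^\perp$ are written
$\Pi_\Lambda$ and $\Pi_\Lambda^\perp$. Here is \cite[Definition~2.1]{BN12},
written without coordinates.

\begin{definition}
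The function $h$ belongs to $SDM_\gamma^\tau(B)$ if, for all integers $L\geq1$,
all $\Lambda\in\mathcal G^L$, $I\in B$ and $v\in\Lambda\setminus\{0\}$,
\[ \|\Pi_\Lambda\nabla h(I)\|\leq\gamma L^{-\tau}\ \Longrightarrow\
\|\Pi_\Lambda\nabla^2h(I)v\|>\gamma L^{-\tau}\|v\|. \]
\end{definition}

\begin{theorem}\label{main}
Let $H$ be as in \eqref{Ham}, with $h\in SDM_\gamma^\tau(B)$, $\gamma>0$ and
$\tau\geq2$. Let $\sigma>2n\tau$ and $a=3^{-1}\sigma^{-n}$. There is
$\varepsilon_0>0$, depending only on $n,R,r,s,M,\gamma,\tau,\sigma$, such that
for $\varepsilon\leq\varepsilon_0$ every solution with $I(0)\in B_{R/2}$
satisfies
\begin{equation}\label{estimate}
\|I(t)-I(0)\|<\varepsilon^a, \quad |t|\leq\exp(\varepsilon^{-a}).
\end{equation}
\end{theorem}

The choice $\sigma=2(n+1)\tau$ gives \cite[Theorem~2.4]{BN12}, with its
exponents $a=b=3^{-1}(2(n+1)\tau)^{-n}$, and without the factor $(n+1)^2$ which
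multiplies $\varepsilon^b$ there.

\paraga The proof uses only the following property of $h$, a variant of the
steepness along rational subspaces of \cite{Nie07}.

\begin{definition}\label{steep}
Let $\alpha,\nu\geq2$. The function $h$ is $(\alpha,\nu)$-steep if there is
$\rho_*\in(0,1)$ with the following property. Let $0<\rho\leq\rho_*$, let
$\Lambda\in\mathcal G^L$ with $L=\rho^{-1/\nu}$, and let $\Gamma$ be a
continuous curve in $B$ whose end points are at distance $\rho$. Then
\[ \diam\Pi_\Lambda^\perp\Gamma\leq\rho^\alpha\ \Longrightarrow\
\max_{I\in\Gamma}\|\Pi_\Lambda\nabla h(I)\|>\rho^\alpha. \]
\end{definition}

\begin{theorem}\label{general}
Let $H$ be as in \eqref{Ham}, with $h$ an $(\alpha,\nu)$-steep function. Let
$\sigma>n\alpha\nu$ and $a=3^{-1}\sigma^{-n}$. If $\varepsilon$ is small enough
in terms of $n,r,s,M,\alpha,\nu,\rho_*,\sigma$, then \eqref{estimate} holds for
every solution with $I(0)\in B$ and $\dist(I(0),\partial B)>\varepsilon^a$.
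\end{theorem}

Unlike the SDM condition, this property is generic.

\begin{theorem}\label{preva}
Let $h$ be as in \eqref{Ham}. For almost every polynomial $P$ of degree at most
$n$, the function $h+P$ is $(n^2+1,2)$-steep.
\end{theorem}

Since $(2n)^3>2n(n^2+1)$, the first assertion of Theorem~\ref{generic} follows
from Theorems~\ref{general} and~\ref{preva}, with $\sigma=(2n)^3$ and with $B$
slightly larger than the given ball. (The proofs use only that $B$ is open,
bounded and convex, so the norm defining the ball is irrelevant.)

\subsection{Comments}

\paraga Several ingredients are borrowed. The use of periodic frequencies and of
Dirichlet's theorem is Lochak's. The idea of producing each new independent
periodic vector by steepness is taken from \cite{BN12}. The content of
Proposition~\ref{conserv} is essentially Neishtadt's theorem on one-phase
averaging (\cite{Nei84}), and the formal theory of adiabatic invariants as action
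integrals goes back to Kruskal (\cite{Kru62}, see also \cite{BS20}). The device
behind Lemma~\ref{extra}, which is to estimate finite differences of iterates
through a complex parameter and the maximum principle, is that of Gelfreich and
Vieiro (\cite{GV24}, see also \cite{GV18} and \cite{GV26}).

In \cite{GV24} this device produces a vector field, which is then corrected into
a Hamiltonian one, whose flow is compared with the map. Here it is applied to a
scalar action integral and gives the invariant at once. We have not found
elsewhere the resulting formula \eqref{J}, the argument by nested intervals which
replaces the composition of normal forms, or Theorem~\ref{preva}.

\paraga A function which is steep in Nekhoroshev's sense near $\overline B$ is
$(\alpha,2)$-steep for any $\alpha\geq2$ larger than its steepness indices. To
see this, project $\Gamma$ onto the affine subspace parallel to $\Lambda$ through
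one of its points, which changes $\nabla h$ by $O(\rho^\alpha)$. So
Theorem~\ref{general} also gives exponential stability in the steep case, though
not with the sharper exponents of \cite{GCB16} or \cite{BFN15}. The genericity of
steep functions is proved by semi-algebraic geometry and involves jets whose
order grows like $n^2$ (\cite{Nek73}, \cite{BFN15}, \cite{Bar24}).
Theorem~\ref{preva} needs only a volume count.

\paraga Section~\ref{proof} contains the whole proof of Theorems~\ref{main}
and~\ref{general}. Besides basic analysis, it uses only Dirichlet's theorem
(\cite{Cas57}): for $\omega\in\R^n$ and $0<\delta<1$, there are $p\in\Z^n$ and an
integer $q$ such that
\[ \|q\omega-p\|\leq\delta, \quad 1\leq q\leq(\sqrt n/\delta)^n. \]
The appendix is needed only for Theorem~\ref{generic}.

We write $u\lesssim v$ when $u\leq Cv$ with $C$ depending only on $n,r,s,M$, and
$u\ll v$ when $u/v$ tends to zero with $\varepsilon$, uniformly with respect to
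$f$ and to the solution.

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Analytical part}

\paraga All we need to know about the dynamics is the following.

\begin{proposition}\label{conserv}
There is $c\in(0,1]$, depending only on $n,r,s,M$, with the following property.
Let $p\in\Z^n$, and let $m,q\geq1$ be integers with $m^2q^2\varepsilon\leq c$.
Suppose that a solution of \eqref{Ham} satisfies
\begin{equation}\label{near}
I(t)\in B, \quad \|q\nabla h(I(t))-p\|\leq c/m
\end{equation}
on an interval of length at most $3^m$. Then, for all $t,t'$ in this interval,
\[ |p\cdot(I(t)-I(t'))|\lesssim mq^2\varepsilon. \]
\end{proposition}

The invariant will be the mean action over $k$ periods, extrapolated to $k=0$.
For a sequence $u=(u_1,\dots,u_m)$, Newton's extrapolation to $k=0$ is
\[ Eu=\sum_{i=0}^{m-1}D_iu, \qquad
D_iu=\sum_{l=0}^{i}(-1)^l\binom il u_{l+1}. \]
If $S$ is the shift $k\mapsto k+1$, then $D_iu$ is the value of $(1-S)^iu$ at
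$k=1$. Hence $D_i$ kills the polynomials in $k$ of degree less than $i$. On
polynomials of degree less than $m$ we have $\sum_{i<m}(1-S)^i=S^{-1}$, so that
$EQ=Q(0)$ for any such polynomial $Q$.

\begin{lemma}\label{extra}
Let $u_1,\dots,u_m$ be holomorphic functions on the disc $|\mu|<6$, bounded by
$N$. Assume that
\begin{equation}\label{slow}
u_k(\mu)=\sum_{i\geq0}Q_i(k)\mu^i, \quad
\text{with $Q_i$ a polynomial of degree at most $i$.}
\end{equation}
Then $|Eu(1)|\leq2N$. If moreover $Q_i(0)=0$ for all $i$, then
$|Eu(1)|\leq3^{-m}N$.
\end{lemma}

\begin{proof}
The function $D_iu$ is bounded by $2^iN$ and is divisible by $\mu^i$. By the
Schwarz lemma $|D_iu(1)|\leq 2^i6^{-i}N=3^{-i}N$, and we sum over $i$. In the
second case $EQ_i=Q_i(0)=0$ for $i<m$. So $Eu$, which is bounded by $2^mN$, is
divisible by $\mu^m$, and the Schwarz lemma applies again.
\end{proof}

\paraga We now construct the invariant. Angles are lifted to $\C^n$.

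\begin{proof}[Proof of Proposition~\ref{conserv}]
For $|\mu|<6$, let
\[ H_\mu=p\cdot I+\mu(qH-p\cdot I), \]
so that $H_0=p\cdot I$ and $H_1=qH$. Fix a real point $z^0=(\theta^0,I^0)$ whose
action satisfies \eqref{near}, and let $(\theta(t),I(t))$ be the solution of
$H_\mu$ which starts at $z^0$:
\[ \dot\theta=p+\mu\big(q\nabla h(I)-p+q\,\partial_If\big), \qquad
\dot I=-\mu q\,\partial_\theta f. \]

\medskip

\textit{First step: bounds.} For $0\leq t\leq m$, as long as the solution stays
in $\mathcal D_{r/2,s/2}$, we obtain successively
\[ \|\dot I\|\lesssim q\varepsilon, \qquad
\|I(t)-I^0\|\lesssim mq\varepsilon\leq c, \]
\[ \|\dot\theta-p\|\lesssim c/m+mq^2\varepsilon\leq 2c/m, \qquad
\|\theta(t)-\theta^0-tp\|\lesssim c. \]
The implicit constants do not depend on $c$. For $c$ small, the solution
therefore stays in $\mathcal D_{r/4,s/4}$ up to time $m$, and it depends
holomorphically on $\mu$. Put $z^k=(\theta^k,I^k)=(\theta(k)-kp,I(k))$ and
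\begin{align*}
A_k&=\frac1k\int_0^k(I(t)-I^0)\cdot\dot\theta(t)\,dt, \\
W_k&=\frac1k\Big((I^k-I^0)\cdot\partial_IH_\mu(z^k)
+(\theta^k-\theta^0)\cdot\partial_\theta H_\mu(z^0)\Big).
\end{align*}
By \eqref{near} we have $\|p\|\lesssim q$, hence $\|\dot\theta\|\lesssim q$ and
\begin{equation}\label{bounds}
|A_k|+|W_k|\lesssim mq^2\varepsilon, \quad 1\leq k\leq m, \quad |\mu|<6.
\end{equation}

\medskip

\textit{Second step: dependence on $k$.} Let $F_\mu$ be the time-one map of
$H_\mu$ followed by the translation $\theta\mapsto\theta-p$. Then $F_0$ is the
identity and, since $p\in\Z^n$, we have $z^k=F_\mu^k(z^0)$. On germs of
holomorphic functions $v(\mu,z)$ at $(0,z^0)$, define
\[ \Delta v(\mu,z)=v(\mu,F_\mu(z))-v(\mu,z). \]
This operator commutes with multiplication by $\mu$, and $\Delta v$ is divisible
by $\mu$. So $\Delta^iv$ is divisible by $\mu^i$. Expanding $(1+\Delta)^k$, and
then summing, we get the identities of germs at $\mu=0$
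\begin{align*}
v(\mu,z^k)&=\sum_{i\geq0}\binom ki\Delta^iv(\mu,z^0), && k\geq0,\\
\frac1k\sum_{l=0}^{k-1}v(\mu,z^l)&=\sum_{i\geq0}\frac1{i+1}\binom{k-1}i
\Delta^iv(\mu,z^0), && k\geq1.
\end{align*}
Both left-hand sides are thus of the form \eqref{slow}. The second one equals
$A_k$ when $v(\mu,z)$ is the integral of $(I-I^0)\cdot\partial_IH_\mu$, over one
unit of time, along the solution which starts at $z$. Hence $A_k$ is of the form
\eqref{slow}.

Next, by conservation of energy, $kW_k=w(\mu,z^k)$, where for $z=(\theta,I)$
\[ w(\mu,z)=(I-I^0)\cdot\partial_IH_\mu(z)
+(\theta-\theta^0)\cdot\partial_\theta H_\mu(z^0)-H_\mu(z)+H_\mu(z^0). \]
So $kW_k$ is of the form \eqref{slow}. The Taylor series of $w$ in $z-z^0$ has no
constant term and no linear term. The components of $z^k-z^0$ are of the form
\eqref{slow}, with polynomials which vanish at $k=0$. Substituting, we see that
the polynomials of $kW_k$ are divisible by $k^2$. Hence $W_k$ is of the form
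\eqref{slow}, with $Q_i(0)=0$ for all $i$.

Lemma~\ref{extra} and \eqref{bounds} now give, at $\mu=1$,
\begin{equation}\label{EAEW}
|EA|\lesssim mq^2\varepsilon, \qquad |EW|\lesssim3^{-m}mq^2\varepsilon.
\end{equation}

\medskip

\textit{Third step: the invariant.} Set $\mu=1$, regard $A_k$ and $W_k$ as
functions of the initial point, and define
\begin{equation}\label{J}
J=p\cdot I+EA.
\end{equation}
Along a solution of $qH$ which satisfies \eqref{near},
\begin{multline*}
\frac d{dt}\Big(kp\cdot I(t)+\int_t^{t+k}(I(t')-I(t))\cdot\dot\theta(t')\,dt'\Big)\\
=(I(t+k)-I(t))\cdot\dot\theta(t+k)-(\theta(t+k)-kp-\theta(t))\cdot\dot I(t).
\end{multline*}
This says that the derivative of $p\cdot I+A_k$ is $W_k$. Since $E$ is linear and
$E1=1$, we get $\dot J=EW$. An arc of solution of $H$ of duration at most $3^m$
is an arc of solution of $qH$ of duration at most $3^m$. By \eqref{EAEW}, both
$J$ and $J-p\cdot I$ vary along it by at most a constant times
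$mq^2\varepsilon$.
\end{proof}

\subsection{Geometric part}

\paraga We first prove stability under the condition of Definition~\ref{steep}.

\begin{proof}[Proof of Theorem~\ref{general}]
Let
\[ \rho_j=\varepsilon^{a\sigma^j} \quad (0\leq j\leq n), \qquad
m=\lceil1/\rho_0\rceil. \]
Thus $\rho_0=\varepsilon^a$, $\rho_{j+1}=\rho_j^\sigma$ and
$\rho_n^3=\varepsilon$. As $\sigma>8$, we also have
$\rho_0\cdots\rho_{n-1}\geq\rho_n^{1/7}$.

Suppose that \eqref{estimate} fails, in positive or in negative time. Let $T_0$
be the closed interval between $0$ and the first time, in that direction, at
which $\|I(t)-I(0)\|=\rho_0$. Its length is at most $3^m$, and
$I(T_0)\subseteq B$. We shall construct closed intervals
$T_0\supseteq T_1\supseteq\dots\supseteq T_n$ and linearly independent vectors
$p_1,\dots,p_n\in\Z^n$ such that
\begin{itemize}
\item[$(i)$] the end points of the curve $I(T_j)$ are at distance $\rho_j$;
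\item[$(ii)$] $|p_j|_1\leq\rho_j^{-1/\nu}$;
\item[$(iii)$] $p_j\cdot I(t)$ varies by at most $\rho_n^2/\rho_0$ on $T_j$.
\end{itemize}

Assume this is done up to some $j\in\{0,\dots,n\}$, and let
$\Lambda=\{p_1,\dots,p_j\}^\perp$. We have
$\Pi_\Lambda^\perp v=\sum_i(p_i\cdot v)p_i^*$, where $(p_i^*)$ is the basis of
$\Lambda^\perp$ dual to $(p_i)$. The norm of $p_i^*$ is the volume spanned by the
$p_l$ with $l\neq i$, divided by the volume spanned by all of them. The latter is
at least one, since its square is a positive integer. So
$\|p_i^*\|\leq(\rho_1\cdots\rho_n)^{-1/2}$ by $(ii)$. The intervals being nested,
$(iii)$ gives
\begin{equation}\label{flat}
\diam\Pi_\Lambda^\perp I(T_j)\leq
\frac{n\rho_n^2}{\rho_0(\rho_1\cdots\rho_n)^{1/2}}
\leq n\rho_n^{3/2-1/7}<\rho_n.
\end{equation}
For $j=n$ the projection $\Pi_\Lambda^\perp$ is the identity, and \eqref{flat}
contradicts $(i)$. It only remains to pass from $j$ to $j+1$ when $j<n$.

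In this case $\rho_n\leq\rho_j^\alpha$. By $(i)$, $(ii)$ and \eqref{flat},
Definition~\ref{steep} applies to the curve $I(T_j)$, with $\rho=\rho_j$. It gives
$t_*\in T_j$ such that $\omega=\nabla h(I(t_*))$ satisfies
$\|\Pi_\Lambda\omega\|>\rho_j^\alpha$. By Dirichlet's theorem, and since
$\sigma>n\alpha\nu$, there are $p_{j+1}\in\Z^n$ and an integer $q\geq1$ with
\[ \|q\omega-p_{j+1}\|\leq\rho_j^\alpha, \qquad
q\lesssim\rho_j^{-n\alpha}\ll\rho_{j+1}^{-1/\nu}\leq\rho_{j+1}^{-1/2}. \]
Then $\|\Pi_\Lambda p_{j+1}\|\geq q\|\Pi_\Lambda\omega\|-\rho_j^\alpha>0$, so
$p_{j+1}$ is independent of $p_1,\dots,p_j$. Moreover
$|p_{j+1}|_1\lesssim q$, which gives $(ii)$.

One end point of $I(T_j)$ is at distance at least $\rho_j/2>\rho_{j+1}$ from
$I(t_*)$. Move from $t_*$ towards the corresponding end of $T_j$ until
$\|I(t)-I(t_*)\|$ first equals $\rho_{j+1}$, and let $T_{j+1}$ be the interval
covered. This gives $(i)$. For $t\in T_{j+1}$,
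\[ \|q\nabla h(I(t))-p_{j+1}\|\lesssim\rho_j^\alpha+q\rho_{j+1}
\lesssim\rho_0^2+\rho_1^{1/2}\ll1/m. \]
Finally $q^2\varepsilon\ll\rho_n^2$, so that
\[ mq^2\varepsilon\ll\rho_n^2/\rho_0, \qquad m^2q^2\varepsilon\ll1. \]
Proposition~\ref{conserv} therefore applies on $T_{j+1}$, and gives $(iii)$.
\end{proof}

\paraga It remains to check that SDM functions satisfy Definition~\ref{steep}. As
in \cite{BN12}, this is Taylor's formula.

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\nu$ with $\tau<\nu<\sigma/(2n)$. By Theorem~\ref{general}, it is enough
to show that $h$ is $(2,\nu)$-steep. Suppose that $\rho\leq1/2$, $\Lambda$ and
$\Gamma$ violate the implication in Definition~\ref{steep}. Let $x$ and $y$ be
the end points of $\Gamma$, and $v=\Pi_\Lambda(y-x)$. Then
$\|y-x-v\|\leq\rho^2$ and $\|v\|\geq\rho/2$. Since
$\|\Pi_\Lambda\nabla h\|\leq\rho^2$ at both $x$ and $y$, Taylor's formula gives
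\[ \|\Pi_\Lambda\nabla^2h(x)v\|\lesssim\rho^2. \]
On the other hand $\Lambda\in\mathcal G^L$ with $L=\lfloor\rho^{-1/\nu}\rfloor$,
and $\gamma L^{-\tau}\geq\gamma\rho^{\tau/\nu}\geq\rho^2$ for small $\rho$. The
SDM condition at $x$ then gives
\[ \|\Pi_\Lambda\nabla^2h(x)v\|>\tfrac12\gamma\rho^{1+\tau/\nu}. \]
As $\tau<\nu$, these two bounds are incompatible when $\rho$ is below a threshold
$\rho_*$ depending only on $n,M,\gamma,\tau,\nu$.
\end{proof}

\appendix

\section{Prevalence}

In this appendix we prove Theorem~\ref{preva}, and then the last assertion of
Theorem~\ref{generic}.

\subsection{Polynomials of degree $n$}

\paraga Let $\alpha=n^2+1$, and let $\mathcal K$ be the set of real polynomials
of degree at most $n$ which are bounded by a given integer $N$ on the Euclidean
unit ball. It suffices to treat almost every $P\in\mathcal K$. Implicit constants
may now depend on $R$ and $N$ as well. Orthogonal changes of variables preserve
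$\mathcal K$, and hence the Lebesgue measure on polynomials.

Let $\rho$ be small and $\delta=\rho^\alpha$. Given a subspace
$\Lambda\neq\{0\}$, we call $P\in\mathcal K$ \emph{bad for $(\rho,\Lambda)$} if
some curve $\Gamma$ in $B$, with end points at distance at least $\rho/2$,
satisfies
\[ \diam\Pi_\Lambda^\perp\Gamma\leq\delta, \qquad
\max_\Gamma\|\Pi_\Lambda\nabla(h+P)\|\leq\delta. \]

\begin{lemma}\label{bad}
The polynomials which are bad for $(\rho,\Lambda)$ lie in a set of measure
$\lesssim\delta\rho^{-n(n+1)/2}$.
\end{lemma}

\begin{proof}
Let $k=\dim\Lambda$, and take orthonormal coordinates
$(x,y)\in\R^k\times\R^{n-k}$ adapted to $\Lambda\oplus\Lambda^\perp$. Along a
curve $\Gamma$ as above, one of the coordinates $x_1,\dots,x_k$ varies by at
least $\rho/(4n)$. At the cost of a factor $k$, we only count the bad polynomials
for which this coordinate can be taken to be $x_1$. Put $\ell=\rho/(8n^2)$. For a
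large constant $C$ and any $P\in\mathcal K$, let $Z(P)$ be the set of
$(x^1,\dots,x^n,y)\in(\R^k)^n\times\R^{n-k}$ such that
\begin{gather}
(x^i,y)\in B_{R+r/2}, \qquad |x^i_1-x^j_1|\geq\ell \quad (i\neq j),
\label{Z1}\\
\|\partial_x(h+P)(x^i,y)\|\leq C\delta \quad (1\leq i\leq n). \label{Z2}
\end{gather}

\medskip

\textit{First step: $Z(P)$ is large if $P$ is bad.} The range of $x_1$ on
$\Gamma$ contains $n$ intervals of length $\ell$ at mutual distances at least
$\ell$. Take $y$ within $\delta$ of a fixed point of
$\Pi_\Lambda^\perp\Gamma$. Take $x^i$ within $\delta$ of $\Pi_\Lambda\Gamma$,
with $x_1^i$ in the $i$-th interval. Each $(x^i,y)$ is then within $3\delta$ of
$\Gamma$, so \eqref{Z1} and \eqref{Z2} hold. For each value of $x_1^i$, the
allowed points $x^i$ include a ball of dimension $k-1$ and radius $\delta$. Hence
\begin{equation}\label{lower}
\vol Z(P)\gtrsim\delta^{n-k}(\rho\delta^{k-1})^n=\rho^n\delta^{k(n-1)}.
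\end{equation}

\medskip

\textit{Second step: $Z(P)$ is small on average.} Fix a tuple which satisfies
\eqref{Z1}. Consider the linear map $P\mapsto(\partial_xP(x^i,y))_{1\leq i\leq n}$
on the span of the $kn$ monomials
\[ \frac{x_1^{l+1}}{l+1},\quad x_2x_1^l,\quad\dots,\quad x_kx_1^l
\qquad(0\leq l\leq n-1), \]
all of degree at most $n$. Its matrix is block triangular, and each of its $k$
diagonal blocks is the Vandermonde matrix of $x_1^1,\dots,x_1^n$. Its determinant
is therefore at least $\ell^{kn(n-1)/2}$ in absolute value. Fixing the other
coefficients of $P$, which are bounded, we see that \eqref{Z2} holds on a subset
of $\mathcal K$ of measure $\lesssim\delta^{kn}\rho^{-kn(n-1)/2}$. The tuples
range over a bounded set, so by Fubini's theorem
\[ \int_{\mathcal K}\vol Z(P)\,dP\lesssim\delta^{kn}\rho^{-kn(n-1)/2}. \]
By Markov's inequality, the polynomials which satisfy \eqref{lower} form a set of
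measure
\[ \lesssim\rho^{-n}\big(\delta\rho^{-n(n-1)/2}\big)^k
\leq\delta\rho^{-n(n+1)/2}. \qedhere \]
\end{proof}

\paraga We now sum over subspaces and scales.

\begin{proof}[Proof of Theorem~\ref{preva}]
Let $\rho=2^{-j}$ with $j$ large, and $L=(2/\rho)^{1/2}$. If $h+P$ violates the
implication in Definition~\ref{steep}, with $\nu=2$, at some scale in
$(\rho/2,\rho]$, then $P$ is bad for $(\rho,\Lambda)$ for some
$\Lambda\in\mathcal G^L$. Such a subspace is determined by $n-1$ integer vectors,
possibly zero, of norm at most $L$. So there are at most
$(2L+1)^{n(n-1)}\lesssim\rho^{-n(n-1)/2}$ of them. By Lemma~\ref{bad}, the
polynomials $P\in\mathcal K$ in question lie in a set of measure
$\lesssim\delta\rho^{-n^2}=2^{-j}$. By the Borel--Cantelli lemma, almost every
$P\in\mathcal K$ belongs to only finitely many of these sets.
\end{proof}

\subsection{Polynomials of lower degree}

\paraga Write $I=(x,y_1,\dots,y_{n-1})$, and let
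\[ h(x,y)=y_1x+y_2x^2+\dots+y_{n-1}x^{n-1}. \]
A polynomial of degree at most $n-1$ has the form $P=\sum_{l=0}^{n-1}P_l(y)x^l$.
If $P$ is small, the implicit function theorem gives a small $y^*$ such that
$y_l^*+P_l(y^*)=0$ for $1\leq l\leq n-1$. Then $\partial_x(h+P)$ vanishes on the
line $y=y^*$, and $h+P+\eta\sin(2\pi\theta_1)$ has a solution with
\[ \theta_1(t)=0, \quad y(t)=y^*, \quad x(t)=-2\pi\eta t. \]
Thus $h+P$ fails to be exponentially stable for all $P$ in a neighbourhood of
zero. This completes the proof of Theorem~\ref{generic}.

\paraga Finally, let us locate the error in \cite{BN12}. The integrable part of
\eqref{counter} is not SDM for $|\xi_1|<R$, since its first and second
derivatives along the first axis both vanish where $I_2=\xi_1$. This contradicts
\cite[Theorem~2.2]{BN12}. The proof of that theorem relies on
\cite[Lemma~B.3]{BN12}, which bounds from below, on all of $\R^n$, the
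differential of a map with values in $\R^k$. For $k<n$ this differential has a
kernel. Sard's theorem can make the full differential of $\Pi_\Lambda\nabla h$
surjective along a level set, but it does not make its restriction to $\Lambda$
invertible.

\end{document}
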